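# SERRE–TATE THEORY: UNIQUENESS, AND A CONVERSE

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
1. Liftings of Frobenius on a formal polydisc
2. Homogeneous structures
3. A characterization of ordinary points
4. A characterization of the cascade

References

## Introduction

**0.1.** Let $k$ be an algebraically closed field of characteristic $p>0$, and put $W=W(k)$. The formal deformation space of an ordinary abelian variety over $k$ comes with a group law and with a lifting of Frobenius. In his appendix to [3], Katz showed that the lifting determines the group law.

Moonen [11] carried the theory over to a Barsotti–Tate group (BT) $X$ with an action of a finite unramified extension $\mathcal O$ of $\mathbb Z_p$. He proved that $X$ is $\mu$-ordinary if and only if it is $[p]$-ordinary, if and only if it is isomorphic to an explicit standard object. For such an *ordinary* $X$ with $r$ slopes, he showed that $\mathrm{Def}(X)$ is a BT if $r=2$. In general it is an $r$-cascade, that is, a tower of biextensions. He also constructed a lifting $\Phi^{\rm can}$ of a power of Frobenius, which is a homomorphism of cascades. Whether this property characterizes the cascade is left open in [11], after Prop. 2.3.9.

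**0.2.** Later work has enlarged the class of groups. Wortmann [15] compared the notions of ordinariness for Shimura varieties of Hodge type, and Shankar and Zhou [13] described the deformation spaces in that case. Madapusi and Youcis [10] treat every reductive group over $\mathbb Z_p$. At a $\mu$-ordinary point they obtain a tower of relative $p$-divisible formal groups and a lifting of Frobenius.

These are existence theorems. We show that such structures, if they respect automorphisms, exist *only* at $\mu$-ordinary points, and that they are unique. In particular we answer Moonen's question.

**0.3.** *A characterization of ordinary points.* Let $\mathcal G$ be a reductive group over $\mathbb Z_p$ and $\mu$ a minuscule cocharacter. Let $x$ be a $(\mathcal G,\mu)$-aperture over $k$, i.e., a "BT with $\mathcal G$-structure" in the sense of [4]. Let $D$ be its deformation space. This covers the formal completions of the integral canonical models at hyperspecial level in [10]. Exceptional groups and $p=2$ are allowed.

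Call $u\in\mathrm{Aut}(x)$ *regular* if all its positive powers are regular semisimple in $\mathcal G(W[1/p])$. Every open subgroup of $\mathrm{Aut}(x)$ contains such elements. By a *Frobenius lifting* we mean a lifting of the $q$-th power map, for some power $q$ of $p$. It fixes exactly one point of $D(W)$, its *origin*.

**Theorem A.** — *Let $u\in\mathrm{Aut}(x)$ be regular.*

(i) *If $u$ commutes with a Frobenius lifting of $D$, then $x$ is $\mu$-ordinary.*

(ii) *The same holds if $u$ fixes a point of $D(W)$ and preserves a structure on $D$ of iterated torsor under $p$-divisible formal groups over $W$.*

(iii) *Two liftings of the $q$-th power map that commute with $u$ and have the same origin are equal.*

This lengthens Moonen's list of equivalent conditions.

**Corollary.** — *For a BT $X$ with $\mathcal O$-structure over $k$, the following are equivalent:*

(a) *$X$ is ordinary in the sense of* [11];

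(b) *$\mathrm{Def}(X)$ has a Frobenius lifting that commutes with $\mathrm{Aut}(X)$;*

(c) *$\mathrm{Def}(X)$ has a Frobenius lifting that commutes with one regular automorphism;*

(d) *$\mathrm{Def}(X)$ has an $\mathrm{Aut}(X)$-equivariant cascade structure whose group constituents are $p$-divisible formal groups.*

*If $p>2$, a lifting as in* (c) *that reduces to the same map as an iterate of $\Phi^{\rm can}$ equals that iterate.*

**0.4.** *Frobenius determines the group structure.* Write $\mathrm{pr}\colon\tilde D\to D$ for the inverse limit of $D$ along a Frobenius lifting.

**Theorem B.** — *In the situation of Theorem A*(i), *there is exactly one group law on $\tilde D$, with an action on $D$, which is compatible with Frobenius and for which $\mathrm{pr}$ is the orbit map of the origin. Any morphism between two such spaces that commutes with Frobenius induces a homomorphism of these groups.*

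We deduce this from a theorem on arbitrary formal polydiscs (2.2.1), in which no moduli problem appears.

**0.5.** *The cascade.* For ordinary $X=X^{(1)}\times\cdots\times X^{(r)}$, the cascade lives on the tower formed by the spaces $\Gamma^{(a,b)}=\mathrm{Def}(X^{(a)}\times\cdots\times X^{(b)})$. Put $m=[\mathcal O:\mathbb Z_p]$.

**Theorem C.** — *Let $X$ be an ordinary BT with $\mathcal O$-structure, with $r$ slopes.*

(i) *Moonen's cascade structure is the only one on the tower $(\Gamma^{(a,b)})$ for which $\Phi^{\rm can}$ is a homomorphism.*

(ii) *Let $X'$ be a second such object. Let $f\colon\mathrm{Def}(X)\to\mathrm{Def}(X')$ be an isomorphism of formal schemes that commutes with the canonical liftings of the $p^m$-th power map. Then $f$ is an isomorphism of cascades onto $\mathrm{Def}(X')$ or onto its dual.*

(iii) *If $r\ge3$, there is no formal group law on $\mathrm{Def}(X)$ for which $\Phi^{\rm can}$ is a homomorphism.*

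Thus Frobenius recovers even the tower, up to duality, and cascades cannot be replaced by groups.

**0.6.** *Sources of the method.* The idea that an automorphism commuting with a non-invertible power series should reveal a group is due to Lubin [8]. Our successive approximations follow Lubin and Tate [9], and 1.3.3 is modelled on Katz [6]. The proof of Theorem A(i) is a local form of the classical argument that Frobenius does not lift to a curve of genus $\ge2$. It uses the Hasse invariants of Koskivirta and Wedhorn [7], with invariance under $u$ in the place of properness.

Unipotent groups like $\tilde D$, obtained from a moduli problem, appear in Caraiani–Scholze [1] and, in mixed characteristic, in Graham–van Hoften–Howe [5]. In characteristic $p$ their quotients are the Tate-linear formal varieties of Chai and Oort; see [2], also for rigidity results akin to 1.2.3. We do not treat parahoric level.

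**0.7.** *Notation.* Put $K=W[1/p]$. For a perfect ring $A$ we write $\varphi$ for the automorphism of $W(A)$ lifting the $q$-th power map; on $W$ we call it $\sigma$. A $\varphi$-module over $K$ is a finite-dimensional space with a $\sigma$-linear bijection. The map $p^s\sigma$ has slope $s$.

## 1. Liftings of Frobenius on a formal polydisc

### 1.1. Generalities

**1.1.1.** *Situation.* — Let $D=\mathrm{Spf}\,R$ with $R=W[[x_1,\dots,x_n]]$. We write $\mathfrak m$ for the maximal ideal, $\Omega$ for the module of continuous differentials, and $D_k=\mathrm{Spf}\,R_k$ for the special fibre. Let $S$ be the perfection of $R_k$, and $\hat S$ its $(x)$-adic completion. Their maximal ideals are denoted by $S^+$ and $\hat S^+$.

A Frobenius lifting is a $\sigma$-linear ring endomorphism $\varphi$ of $R$ with $\varphi(a)\equiv a^q \bmod p$. It is finite flat, so $\det(d\varphi)\ne0$. We call $(D,\varphi)$ a *Frobenius polydisc*. A morphism of formal $W$-schemes is *compatible* if it commutes with $\varphi$.

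**1.1.2.** If $A$ is a perfect $k$-algebra, then every $k$-homomorphism $R_k\to A$ lifts uniquely to a $\varphi$-equivariant homomorphism $R\to W(A)$ (Dwork's lemma).

Taking $A=k$ gives the origin $0\in D(W)$, which is preserved by compatible morphisms. Let $I$ be its ideal, choose the $x_i$ in $I$, and put $\Omega_0=(I/I^2)[1/p]$. We have $\varphi^j(I)\subset\mathfrak m^jI$.

Taking $A=S$ and $A=\hat S$ gives inclusions $R\subset W(S)\subset\tilde R:=W(\hat S)$. The ring $\tilde R$ is the $\mathfrak m$-adic completion of $\varinjlim_\varphi R$, and $\tilde D=\mathrm{Spf}\,\tilde R$. This construction is functorial and commutes with products. If $T$ is another Frobenius polydisc, a compatible morphism $\tilde T\to D$ lifts uniquely to a compatible morphism $\tilde T\to\tilde D$. The words "at the origin" refer to base change along the maps of all these rings to $W$.

**1.1.3.** *Lemma.* — *Let $V$ be a $\varphi$-module over $K$, and let $A=S$ or $\hat S$. Then $1-\varphi$ is bijective on $V\otimes_WW(A^+)$.*

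*Proof.* We may take $V$ isoclinic. If its slope is negative, $\varphi^{-1}$ is topologically nilpotent for the $p$-adic topology, and we use the geometric series. Otherwise $V$ has a $\varphi$-stable lattice $M$, and by $p$-adic completeness it suffices to treat $(M/p)\otimes A^+$. There $\sum\varphi^j$ converges $(x)$-adically. For $A=S$, note that the sum stays in one of the complete local rings $R_k^{1/q^l}$. ∎

### 1.2. Invariant functions

**1.2.1.** *Definition.* — An automorphism $u$ of $D$ is *non-degenerate* if it has finite order on the tangent space of $D_k$, and if for every $j\ge1$ the fixed scheme of $u^j$ in $D_k$ is finite.

The first condition implies that for each $l$ some positive power of $u$ is trivial on $R/\mathfrak m^l$. Positive powers of a non-degenerate automorphism are non-degenerate.

**1.2.2.** *Lemma.* — *Suppose $u$ commutes with $\varphi$, has finite order on the tangent space of $D_k$, and has no root of unity among its eigenvalues on $\Omega_0$. Then $u$ is non-degenerate.*

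*Proof.* Let $\mathfrak a\subset I$ be the ideal generated by all $u^j(a)-a$. Let $\mathfrak p$ be a prime containing $p$ and $\mathfrak a$, and let $A$ be the perfection of its residue field. Let $t\colon R\to W(A)$ be the equivariant lift. By uniqueness, $t\circ u^j=t$. Hence $J=\ker t$ is a $\varphi$-stable prime ideal with $\mathfrak a\subset J\subset\mathfrak p$ and $p\notin J$.

Write an element of $J$ as $c+b$, with $c\in W$ and $b\in I$. Applying $\varphi^l$ gives $\sigma^l(c)\in J+\mathfrak m^l$. If $c\ne0$, it follows that $p^{v(c)}\in\bigcap_l(J+\mathfrak m^l)=J$, which is impossible. So $J\subset I$.

Since $u^j-1$ is invertible on $\Omega_0$, Nakayama's lemma gives $\mathfrak aR_I=IR_I$. Hence $J=I$, and $\mathfrak p=\mathfrak m$. ∎

**1.2.3.** *Proposition.* — *If $u$ is non-degenerate, its fixed field in $\mathrm{Frac}(S)$ is $k$.*

*Proof.* It suffices to consider a fixed element $g=a/b$ with $a,b\in R_k$. Choose a positive power $w$ of $u$ that is trivial modulo $\mathfrak m^l$, and put $\Delta_i=w(x_i)-x_i\in R_k$. The $\Delta_i$ define a finite scheme, so they form a regular sequence. Taylor's formula turns the equation $b(wa-a)-a(wb-b)=0$ into
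$$\sum_i\,(b\,\partial_ia-a\,\partial_ib+\epsilon_i)\,\Delta_i=0,\qquad \epsilon_i\in(\Delta_1,\dots,\Delta_n).$$
The coefficients of a relation among the members of a regular sequence lie in the ideal it generates. Hence $b\,\partial_ia-a\,\partial_ib\in\mathfrak m^lR_k$.

As $l$ is arbitrary, $dg=0$. So $g$ is a $p$-th power in $\mathrm{Frac}(R_k)$, and its $p$-th root is again fixed. Thus $g$ is a $p^j$-th power for every $j$, which forces $g\in k$. ∎

### 1.3. Constant slopes

**1.3.1.** *Definition.* — Let $F=\mathrm{Frac}(S)$. We say that $\varphi$ has *constant slopes* if it is bijective on $\Omega_0$, and the slopes of $\Omega_0$ and of $\Omega\otimes W(F)[1/p]$ agree.

In that case $\det(d\varphi)$ is a power of $p$ times a unit, so $\varphi$ is étale on $R[1/p]$.

**1.3.2.** *Lemma.* — *Suppose $\varphi$ commutes with a non-degenerate $u$, and $\Omega\otimes_RS$ has a basis fixed by $u$. Then $\varphi$ has constant slopes.*

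*Proof.* Call a $W(S)$-module with semilinear $u$-action *unipotent* if it is a finite successive extension of copies of $S$. The cokernel of an equivariant map $\alpha\colon M\to M'$ of unipotent modules is unipotent. Indeed, by induction we may take $M=S$ and $\alpha\ne0$. Let $M'_i$ be the first step of the filtration that contains $\alpha(1)$. By 1.2.3 the image of $\alpha(1)$ in $M'_i/M'_{i-1}=S$ is a nonzero constant, so $M'_i=\alpha(S)\oplus M'_{i-1}$.

A unipotent module has the same length after base change to $W$ and to $W(F)$, because these rings are Tor-independent of $S$ over $W(S)$. Apply this to the cokernel of the linearization of $\varphi^j$ on $\Omega\otimes W(S)/p^l$, for all $l$. We find that $\varphi^j$ has the same elementary divisors over $W$ and over $W(F)$. The slopes of $\varphi$ are the limits of $1/j$ times the Hodge slopes of $\varphi^j$ ([6], 1.4.4), and the lemma follows. ∎

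**1.3.3.** *Proposition.* — *Suppose $\varphi$ has constant slopes, and put $B=W(S)[1/p]$. There is a unique $\varphi$-equivariant isomorphism $\Omega\otimes B\cong\Omega_0\otimes B$ that is the identity at the origin.*

*Proof.* Uniqueness follows from 1.1.3. We prove existence for every finite projective $R[1/p]$-module $N$ with $\varphi^*N\cong N$ that has the same slopes over $K$ and over $W(F)[1/p]$. We use induction on the rank.

Let $V$ be the part of smallest slope in the fibre $N_0$ at the origin, and choose a $K$-linear lift $i_0\colon V\to N$. The module $H=\mathrm{Hom}_K(V,N)$ has slopes $\ge0$ over $W(F)[1/p]$. Embed $H$ as a direct summand of $R[1/p]^e$. Since $R[1/p]\cap W(F)=R$, the $\varphi$-iterates of any element of $H$ stay in a fixed $p^{-c}R^e$. Now $\epsilon=\varphi(i_0)-i_0$ lies in $IH$. Hence
$$i=i_0+\sum_{j\ge0}\varphi^j(\epsilon)$$
converges $\mathfrak m$-adically. It defines an equivariant map $i\colon V\otimes R[1/p]\to N$ that is the inclusion at the origin.

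The ideal of maximal minors of $i$ is $\varphi$-stable, and it contains an element $1+b$ with $b\in I[1/p]$. At each closed point of $\mathrm{Spec}\,R[1/p]$ the values of $1+\varphi^j(b)$ tend to $1$. So this is the unit ideal, and $N'=\mathrm{coker}(i)$ is projective. By induction, $N'\otimes B\cong N'_0\otimes B$.

Choose a $B$-linear section $s$ of $N\otimes B\to N'_0\otimes B$ that is equivariant at the origin. Then $\varphi(s)-s$ lies in $\mathrm{Hom}(N'_0,V)\otimes W(S^+)$. By 1.1.3 we can correct $s$ to an equivariant section. ∎

## 2. Homogeneous structures

### 2.1. Uniqueness

**2.1.1.** *Definition.* — A *homogeneous structure* on a Frobenius polydisc is a compatible morphism $\alpha\colon\tilde D\times D\to D$ with $\alpha(g,0)=\mathrm{pr}(g)$ and $\alpha(0,y)=y$. If one exists, we call $D$ *homogeneous*.

Differentiating $\alpha$ in $y$ at $y=0$ gives a $\varphi$-equivariant map
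$$\Omega\otimes\tilde R\longrightarrow(I/I^2)\otimes\tilde R. \tag{2.1.1.1}$$
It is the identity at the origin, hence an isomorphism. In particular $\varphi$ is bijective on $\Omega_0$.

**2.1.2.** *Lemma.* — *Let $D$ and $D'$ be homogeneous, and let $T$ be a Frobenius polydisc. If two compatible morphisms $f,f'\colon\tilde T\times D\to D'$ agree on $\tilde T\times0$ and on $0\times D$, they are equal.*

*Proof.* View them as homomorphisms $R'\to\tilde R_T[[y]]$, and suppose they agree modulo $(y)^l$, with $l\ge1$. Modulo $(y)^{l+1}$ their difference is a derivation. It gives an equivariant linear map
$$\Omega'\otimes_{R'}\tilde R_T\to\mathrm{Sym}^l(I/I^2)\otimes\tilde R_T$$
that vanishes at the origin. The map $R'\to\tilde R_T$ extends to $\tilde R'$. So by (2.1.1.1) for $D'$, we have a $\varphi$-invariant element of $\mathrm{Hom}(\Omega'_0,\mathrm{Sym}^l\Omega_0)\otimes W(\hat S_T^+)$. It is zero by 1.1.3. ∎

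**2.1.3.** *Proposition.* — *Let $D$ and $D'$ be homogeneous.*

(i) *The homogeneous structure on $D$ is unique. Its lift $\tilde D\times\tilde D\to\tilde D$ is a group law, and $\alpha$ is an action of this group.*

(ii) *A compatible morphism $f\colon D\to D'$ satisfies $f(\alpha(g,y))=\alpha'(\tilde f(g),f(y))$. In particular $\tilde f$ is a homomorphism.*

(iii) *If moreover the derivative of $f$ at the origin is zero, then $f$ is constant.*

*Proof.* The two sides of the formula in (ii) agree for $y=0$ and for $g=0$, so 2.1.2 applies. Taking $f=\mathrm{id}$ gives uniqueness.

Write $gh$ for the lift of $\alpha(g,\mathrm{pr}\,h)$. The lemma, with $T=D\times D$, gives $\alpha(gh,y)=\alpha(g,\alpha(h,y))$. So $\tilde D$ is a monoid acting on $D$. The endomorphism of $\tilde R[[y]]$ given by $\alpha$ has topologically nilpotent constant term and invertible linear term, so it is an automorphism. Passing to the limit, $(g,h)\mapsto(g,gh)$ is an automorphism of $\tilde D\times\tilde D$. Hence $\tilde D$ is a group.

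For (iii), differentiate the formula in (ii) at $y=0$. By (2.1.1.1), $df$ vanishes after pull-back to $\tilde D$. So $df=0$, and $f$ is constant because $R$ is torsion-free. ∎

**2.1.4.** *Remark.* — Consider two compatible morphisms of homogeneous polydiscs with the same target, one of them formally smooth. By (ii), their fibre product is homogeneous, with the componentwise structure.

### 2.2. Existence

**2.2.1.** *Theorem.* — *Let $(D,\varphi)$ be a Frobenius polydisc. If $\varphi$ has constant slopes and commutes with a non-degenerate automorphism $u$, then $D$ is homogeneous.*

*Proof.* Write $R\hat\otimes R=R[[z]]$ with $z_i=1\otimes x_i-x_i\otimes1$, and extend scalars to get $B[[z]]$. Let $y$ denote the coordinates on a second copy of $D$, and form $B[[y]]$. On both rings $\varphi$ and $u$ act diagonally. At the origin both rings become $K[[y]]$.

*Step 1.* There is a unique $\varphi$-equivariant isomorphism of $B$-algebras $\psi\colon B[[z]]\to B[[y]]$ that maps $(z)$ to $(y)$ and is the identity at the origin.

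Modulo $(y)^2$ this is 1.3.3. Suppose $\psi$ is given modulo $(y)^l$, with $l\ge2$. Its lifts modulo $(y)^{l+1}$ that are the identity at the origin form a torsor under
$$\mathrm{Hom}(\Omega_0,\mathrm{Sym}^l\Omega_0)\otimes W(S^+).$$
As $\varphi$ is bijective on both truncated rings, it acts on this torsor by conjugation. By 1.1.3 there is exactly one fixed point. This proves the claim. By uniqueness, $\psi$ also commutes with $u\otimes u$.

*Step 2.* Fix $l$, put $M=R/I^l$, and let
$$\mathcal M=\psi\big(W(S)[z]/(z)^l\big)\subset B\otimes_WM.$$
This is the $W(S)$-span of a $B$-basis, and it is stable under $u\otimes u$. Choose $c$ with
$$p^c\,W(S)\otimes M\subset\mathcal M\subset p^{-c}\,W(S)\otimes M.$$
Some positive power $w$ of $u$ is trivial on $M/p^{2c}M$. Then $1\otimes w$ stabilizes $\mathcal M$. Therefore $w\otimes1$ stabilizes $\mathcal M$ as well.

*Step 3.* Every $W(F)$-lattice $\mathcal L\subset W(F)[1/p]^e$ that is stable under the coordinatewise action of $w$ has a basis in $K^e$.

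We use induction on $e$. The intersection $\mathcal L'$ of $\mathcal L$ with the span of the first $e-1$ coordinate vectors has such a basis. Complete it to a basis of $\mathcal L$ by a vector $(v,p^a)$. The class of $v$ in
$$W(F)[1/p]^{e-1}/\mathcal L'\cong\big(W(F)[1/p]/W(F)\big)^{e-1}$$
is fixed by $w$. Its Teichmüller coefficients are then fixed, so they lie in $k$ by 1.2.3. Hence we may take $v\in K^{e-1}$.

*Step 4.* By Steps 2 and 3, $W(F)\mathcal M=W(F)\otimes M'$ for a $W$-lattice $M'\subset M[1/p]$. The matrix comparing bases of $\mathcal M$ and $M'$, and also its inverse, have entries in $B\cap W(F)=W(S)$. So $\mathcal M=W(S)\otimes M'$. Evaluating at the origin gives $M'=M$.

As $l$ was arbitrary, $\psi(z_i)\in W(S)[[y]]$. The homomorphism $R\to\tilde R[[y]]$ given by $a\mapsto\psi(1\otimes a)$ is a homogeneous structure. ∎

## 3. A characterization of ordinary points

### 3.1. The deformation space

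**3.1.1.** *Situation.* — Let $(\mathcal G,\mu)$, $x$ and $D$ be as in 0.3, and put $\omega=\det\Omega$. We use the following known facts. For the first two see [4], and also [10]; for BT with $\mathcal O$-structure they are classical.

(a) The space $D$ is a formal polydisc. By Grothendieck–Messing theory its tangent bundle is canonically $\mathfrak g/\mathrm{Fil}^0\mathfrak g$, where $\mathfrak g$ is the adjoint de Rham bundle. The group $\mathrm{Aut}(x)\subset\mathcal G(W)$ acts on $D$. It is a compact open subgroup of the $\mathbb Q_p$-points of an inner form of a Levi subgroup.

(b) There is a formally smooth, $\mathrm{Aut}(x)$-invariant morphism $\zeta$ from $D_k$ to the stack of $\mathcal G$-zips of type $\mu$.

(c) This stack has a dense open point, whose automorphism group scheme is finite [12]. The closed point of $D_k$ maps to it if and only if $x$ is $\mu$-ordinary ([11], Thm. 1.3.7, and [15]).

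(d) Consider a character of the Levi subgroup of $\mu$ that defines an anti-ample line bundle on the flag variety. Then a positive power of the associated line bundle on the stack of zips has a section whose non-vanishing locus is the open point ([7], Thm. 5.1.4).

By (a), $\omega$ corresponds to the canonical bundle of the flag variety, so (d) applies. We obtain $N\ge1$ and an $\mathrm{Aut}(x)$-invariant section
$$h\in H^0(D_k,\omega^N).$$
It is nonzero by (b). It generates $\omega^N$ if and only if $x$ is $\mu$-ordinary.

**3.1.2.** Regular elements exist in each open subgroup: exponentiate a small regular semisimple element of the Lie algebra.

Suppose a regular $u$ fixes a point of $D(W)$. Then $u$ lies in the parabolic subgroup given by the Hodge filtration there. By (a), its eigenvalues on the tangent space are values of roots, so none is a root of unity. Also, $u$ has finite order on the tangent space of $D_k$, since $\mathrm{Aut}(x)$ is compact.

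### 3.2. Proofs of Theorems A and B

**3.2.1.** *Proof of Theorem A*(i). The automorphism $u$ fixes the origin of $\varphi$. By 3.1.2 and 1.2.2 it is non-degenerate.

The Jacobian $\det(d\varphi)\colon\varphi^*\omega\to\omega$ is nonzero and commutes with $u$. Divide it by the largest possible power of $p$ and reduce modulo $p$. This gives a nonzero $u$-invariant section $j$ of $\omega^{1-q}$ on $D_k$. Then
$$j^N\,h^{q-1}\in R_k$$
is a nonzero invariant function. By 1.2.3 it is a nonzero constant. So $h$ generates $\omega^N$, and $x$ is $\mu$-ordinary. ∎

**3.2.2.** *Proof of Theorem A*(ii). We are given $D=Z_l\to\cdots\to Z_0=\mathrm{Spf}\,W$, where $Z_i\to Z_{i-1}$ is a torsor under a $p$-divisible formal group $H_i$ over $W$. The automorphism $u$ acts compatibly on the $Z_i$ and on the groups $H_i$.

By 3.1.2, $u^j-1$ is bijective on $\mathrm{Lie}(H_i)[1/p]$ for all $j\ge1$. The finite-dimensional algebra $\mathrm{End}(H_i)[1/p]$ acts faithfully on this space, so $u^j-1$ is an isogeny of $H_i$. By induction on $i$, the fixed scheme of $u^j$ in $Z_{i,k}$ is finite. Hence $u$ is non-degenerate.

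On the other hand, $\omega^{-1}$ is equivariantly isomorphic to the constant bundle $\bigotimes_i\det\mathrm{Lie}(H_i)$. On $D_k$ it therefore has a generator $v$ fixed by a positive power of $u$. By 1.2.3, $v^Nh$ is a nonzero constant, and we conclude as before. ∎

**3.2.3.** *Lemma.* — *If $x$ is $\mu$-ordinary, then $\Omega\otimes S$ has a basis fixed by an open subgroup of $\mathrm{Aut}(x)$.*

*Proof.* All of $\mathrm{Spec}\,S$ maps to the open point of the stack of zips. The isomorphisms between the universal zip and the constant one thus form a torsor under a finite group scheme. As $S$ is perfect and henselian, this torsor has exactly one section that is the identity at the closed point. By uniqueness, the resulting isomorphism $\Omega\otimes S\cong(\Omega\otimes k)\otimes_kS$ is equivariant. An open subgroup acts trivially on $\Omega\otimes k$. ∎

**3.2.4.** *Proof of Theorem A*(iii). By (i), $x$ is $\mu$-ordinary and $u$ is non-degenerate. Suppose $\varphi'\equiv\varphi\bmod p^a$, with $a\ge1$. Then $(\varphi'-\varphi)/p^a \bmod p$ is a derivation along the $q$-th power map. It defines a $u$-equivariant linear map $\varphi^*(\Omega\otimes S)\to S$.

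By 3.2.3 and 1.2.3, the values of this map on a suitable basis are constants. They vanish at the closed point, because $\varphi$ and $\varphi'$ both preserve $I$. So $\varphi'\equiv\varphi\bmod p^{a+1}$, and by induction $\varphi'=\varphi$. ∎

**3.2.5.** *Proof of Theorem B.* By 3.2.3 and 1.3.2, applied to a power of $u$, the lifting has constant slopes. By 2.2.1, $D$ is homogeneous. Conversely, any action as in the theorem is a homogeneous structure, and it determines the group law. All assertions now follow from 2.1.3. ∎

**3.2.6.** *Proof of the Corollary.* The constructions of [11], 2.3.6 and 2.3.8, are functorial, so (a) implies (b) and (d). Clearly (b) implies (c), and (c) implies (a) by Theorem A(i).

Given a cascade, let $Z_i$ be the limit of the diagram formed by its truncations $\Gamma^{(a,b)}$ with $b-a\le i$. Then $Z_i\to Z_{i-1}$ is a torsor under the product of the constituents $G^{(a,b)}$ with $b-a=i$. The zero section is fixed by automorphisms of the cascade. So (d) implies (a) by Theorem A(ii).

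Finally let $p>2$. A regular $u$ fixes no $W$-point of Moonen's cascade other than zero. Indeed, $u-1$ is an isogeny of each constituent, and the $W$-points of a formal group are torsion-free for $p>2$. The last assertion therefore follows from Theorem A(iii). ∎

## 4. A characterization of the cascade

### 4.1. The partial group laws

**4.1.1.** *Situation.* — Let $X=X^{(1)}\times\cdots\times X^{(r)}$ be ordinary. Let $\lambda_1<\cdots<\lambda_r$ be its slopes, normalized to be integers as in [11], 1.2.5, and let $d_a$ be the $\mathcal O$-height of $X^{(a)}$. Put $D=\mathrm{Def}(X)$ and $q=p^m$. Let $\varphi$ be the iterate of $\Phi^{\rm can}$ that lifts the $q$-th power map. By Theorem B, every $\Gamma^{(a,b)}$ is homogeneous.

The standard object $X$ is defined over $\mathbb F_q$. Its Frobenius endomorphism $\nu$ acts as $p^{\lambda_a}$ on $X^{(a)}$. Thus $\varphi$ is the product of $\sigma$ and a commuting $W$-linear endomorphism $\Phi$. In terms of the lifted slope filtration,
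$$\Phi(\mathcal X)=\mathcal X\Big/\sum_a\mathcal X^{(a,r)}[p^{\lambda_a}].$$
The constituent $G^{(a,b)}$ is the group of extensions of $X^{(a),\rm can}$ by $X^{(b),\rm can}$. It has dimension $d_ad_b(\lambda_b-\lambda_a)$, and $\Phi$ acts on it as $p^{\lambda_b-\lambda_a}$.

The centre of $\mathrm{Aut}(X)$ splits the tangent space of $D$ at the origin, over $K$, into the spaces $\mathrm{Lie}(G^{(a,b)})[1/p]$. On such a summand $\varphi$ has slope $\lambda_b-\lambda_a$, and $\Phi$ is the scalar $p^{\lambda_b-\lambda_a}$.

**4.1.2.** *Lemma.* — *A compatible morphism from a homogeneous polydisc $Z$ to $\Gamma^{(a,b)}$ is determined by its derivative at the origin.*

*Proof.* Take two morphisms with the same derivative. By induction on $b-a$, they have the same projections to $\Gamma^{(a,b-1)}$ and to $\Gamma^{(a+1,b)}$. So they differ by a morphism $Z\to G^{(a,b)}$, which is compatible by [11], Prop. 2.3.9. Its derivative at the origin is zero, so it is zero by 2.1.3(iii). ∎

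**4.1.3.** *Proof of Theorem C*(i). Consider a second cascade structure on the tower for which $\Phi^{\rm can}$ is a homomorphism. Its partial group laws and their zero sections are compatible morphisms. We compare the two structures on $E=\Gamma^{(a,b)}$ by induction on $b-a$. Put
$$E_1=\Gamma^{(a,b-1)},\qquad E_2=\Gamma^{(a+1,b)},\qquad E_0=\Gamma^{(a+1,b-1)}.$$

*Step 1: the zero sections.* Let $\varepsilon_1,\varepsilon_1'\colon E_1\to E$ be the two zero sections. Both lie over the zero section of the $E_0$-group $E_2$, which by induction is the same for the two structures. So they differ by a compatible morphism $E_1\to G^{(a,b)}$. All slopes on the tangent space of $E_1$ are smaller than $\lambda_b-\lambda_a$. This morphism therefore has derivative zero at the origin, and $\varepsilon_1=\varepsilon_1'$ by 2.1.3(iii).

*Step 2: the group laws.* By 2.1.4 and 2.1.3(ii), either law $+_1\colon E\times_{E_1}E\to E$ induces a homomorphism of groups $\tilde E\times_{\tilde E_1}\tilde E\to\tilde E$. Let $g,h\in\tilde E$ have the same image in $\tilde E_1$, and let $e$ be the value of $\tilde\varepsilon_1$ there. Since $(g,h)=(g,e)(e,e)^{-1}(e,h)$, we get
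$$g+_1h=g\,e^{-1}h.$$
The right-hand side does not depend on the cascade structure. Hence the two laws $+_1$ agree. The same argument applies to the laws $+_2$ over $E_2$.

*Step 3: the constituents.* Consider the part of $E$ lying over the zero section of $E_1\times_{E_0}E_2$. Each structure identifies this $E_0$-group with the base change of its constituent. Restriction to the origin of $E_0$ identifies the two constituents. By rigidity of homomorphisms of BT, the two identifications then agree over $E_0$. Finally, if $w\in E$ has image $w_1\in E_1$, the action of an element $\gamma$ of the constituent is
$$\gamma\cdot w=w+_1\big(\varepsilon_1(w_1)+_2\gamma\big).$$
So the torsor structures agree too. ∎

### 4.2. The tower

**4.2.1.** Let $C$ be a completed algebraic closure of $K$, and let $\Lambda\subset\tilde D(O_C)$ be the stabilizer of the origin. It carries actions of $\Phi$ and of $\mathrm{Gal}(\bar K/K)$.

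Let $T=\bigoplus T_a$ be the Tate module of $X^{\rm can}$. Let
$$U=1+\bigoplus_{a<b}\mathrm{Hom}_{\mathcal O}(T_a,T_b),$$
and define $\delta\colon U\to U$ by $\delta(g)=\nu g\nu^{-1}$.

**4.2.2.** *Proposition.* — *There is a Galois-equivariant isomorphism of profinite groups $\Lambda\cong U$ under which $\Phi$ corresponds to $\delta$. It is compatible with the projections to the $\Gamma^{(a,b)}$.*

*Proof.* Over $Y=\mathrm{Spec}\,R[1/p]$, the Tate module of the universal deformation is filtered, with graded pieces $T_a$. Let $P\to Y$ be the $U$-torsor of its $\mathcal O$-linear splittings. Let $\rho\colon\mathcal X\to\Phi^*\mathcal X$ be the isogeny lifting $\nu$. Then $s\mapsto\rho s\nu^{-1}$ defines a map $\Phi_P\colon P\to P$ over $\Phi$, with $\Phi_P(sg)=\Phi_P(s)\delta(g)$. Sending $y$ to $\Phi_P^j(P_y)$ gives a map of finite étale covers of $Y$,
$$\iota_j\colon(Y,\Phi^j)\longrightarrow P/\delta^jU.$$
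Both covers have degree $q^{jn}$, where $n=\sum_{a<b}d_ad_b(\lambda_b-\lambda_a)$.

Let $y$ be a geometric point with $\Phi^j(y)=0$, and write $\iota_j(y)=g\,\delta^jU$. The isogeny $\mathcal X_y\to X^{\rm can}$ lifting $\nu^j$ identifies $T_p\mathcal X_y$ with $g\nu^jT$. By Tate's full faithfulness theorem [14], this lattice determines $y$. So $\iota_j$ is injective on one fibre, and hence an isomorphism.

In the limit we get a section $\iota$ of $P$ over $\tilde R[1/p]$. It restricts to a homeomorphism $\Lambda\to U$ with the stated compatibilities. Fix $\gamma\in\Lambda$. Then $g\mapsto\iota(g\gamma)$ and $g\mapsto\iota(g)\iota(\gamma)$ are two sections of $P$ over the spectrum of the domain $(\tilde R\hat\otimes O_C)[1/p]$. They agree at the origin, so they are equal. Thus $\iota$ is a homomorphism on $\Lambda$. ∎

**4.2.3.** *Proof of Theorem C*(iii). A compatible group law on $D$ has the origin as its unit. By 2.1.3(ii) it induces a homomorphism $\tilde D\times\tilde D\to\tilde D$ that is the identity on both factors. Hence $\tilde D$ is commutative, and so is $U$. This forces $r\le2$. ∎

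**4.2.4.** Put $L=\mathcal O[1/p]$. The Lie algebra $\mathfrak u=\bigoplus_{a<b}\mathfrak u_{ab}$ of $U$ consists, in a suitable basis, of the strictly upper triangular block matrices over $L$. Its centre is the corner block. This is the only block on which $\delta$ acts as $p^{\lambda_r-\lambda_1}$.

*Lemma.* — *Let $r\ge3$. Let $c$ be a $\mathbb Q_p$-linear endomorphism of $\mathfrak u$ that commutes with $\delta$ and satisfies $c[v,w]=[cv,w]$ for all $v,w$. Then $c\in L$.*

*Proof.* By antisymmetry we also have $c[v,w]=[v,cw]$. Take indices $s$ in the first block, $t$ in the last block, and $i$ in neither. For $\xi,\eta\in L$, the matrix units satisfy
$$c(\xi\eta E_{st})=c(\xi E_{si})\cdot\eta E_{it}=\xi E_{si}\cdot c(\eta E_{it}).$$
The middle term is supported in column $t$, and the last in row $s$. So $c$ acts on $LE_{st}$ by the scalar $(cE_{si})_{si}=(cE_{it})_{it}$, which depends neither on $t$ nor on $s$. After subtracting this scalar, we may assume that $c$ kills the centre.

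An element of $\mathfrak u$ is central if it commutes with the first block row and with the last block column. If $v$ belongs to that row or that column, its brackets with both are central, so $cv$ is central. Since $c$ commutes with $\delta$ and kills the centre, $cv=0$.

For arbitrary $v$, the same brackets lie in the first block row or in the last block column. So again $cv$ is central, and therefore zero. ∎

**4.2.5.** *Proof of Theorem C*(ii). The derivative of $f$ at the origin preserves slopes, so it commutes with $\Phi$. By 4.1.2, $f\Phi=\Phi f$. By 2.1.3 and 4.2.2, $f$ induces an isomorphism of $\mathbb Q_p$-Lie algebras $\theta\colon\mathfrak u\to\mathfrak u'$ that commutes with $\delta$ and with the Galois action. Comparing nilpotency classes gives $r=r'$. If $r\le2$ we are done by (i), so assume $r\ge3$. By 4.2.4, $\theta$ is semilinear for an automorphism of $L$.

The Galois group acts on $T_a$ by a character $\chi_a$ with values in $\mathcal O^\times$, and on $\mathfrak u_{ab}$ by $\chi_b/\chi_a$. Let $\mathcal I_{ab}$ be the set of embeddings of $L$ at which $\chi_b/\chi_a$ has nonzero Hodge–Tate weight. The multiplication types of the $X^{(a)}$ are nested. Hence $\mathcal I_{ab}$ is the disjoint union of the non-empty sets $\mathcal I_{j,j+1}$ for $a\le j<b$. The characters $\chi_b/\chi_a$ are therefore pairwise distinct, and $\theta$ maps blocks onto blocks.

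The blocks not contained in $[\mathfrak u,\mathfrak u]$ are the $\mathfrak u_{a,a+1}$. Two of these fail to commute exactly when they are adjacent. So $\theta$ preserves or reverses their order. In the second case we replace $X'$ by its Serre dual. This replaces the cascade by its dual ([11], 2.3.7), and it does not change $\varphi$, by Theorem A(iii). We may thus assume $\theta(\mathfrak u_{ab})=\mathfrak u'_{ab}$ for all $a<b$.

Let $\pi\colon D\to\Gamma^{(a,b)}$ and $\pi'\colon D'\to\Gamma'^{(a,b)}$ be the projections. Put $Z=\pi^{-1}(0)$ and $f_1=\pi'f$. We have just shown that $\tilde f_1$ kills $\Lambda\cap\tilde Z(O_C)$. A point of $Z(O_C)$ killed by $\Phi^j$ lifts to an element of $\Phi^{-j}(\Lambda\cap\tilde Z(O_C))$, so $f_1$ maps it to the origin.

The kernels of the $\Phi^j$ on $Z$ are finite flat with reduced generic fibre, and their ideals have zero intersection. Hence $f_1(Z)=0$, and the homomorphism $\tilde f_1$ kills $\ker\tilde\pi=\tilde Z$. The zero sections give a compatible section $s$ of $\pi$, and it follows that $f_1=f_1s\pi$.

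The same reasoning applies to $f^{-1}$, so $f$ induces an isomorphism of towers. By (i) it is an isomorphism of cascades. ∎
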